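\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Sens}{Sens}
\DeclareMathOperator{\tr}{tr}

\title{Universality of the Kesten--Stigum Threshold\\ for Latent Space Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
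In a latent space graph, the probability of each edge is a function of hidden positions of its endpoints. We show that the Kesten--Stigum bound is the sharp threshold for recovering the positions by low-degree polynomials, with no assumption on dimension, rank or smoothness. Suppose that all positions have the same expected degree and all edge probabilities have the same order. Then the bound is sharp on an arbitrary latent space up to average degree $n^{1/3-\delta}$, on a homogeneous space up to average degree $n^{1/2-\delta}$, and for monotone kernels on a sphere of any dimension up to average degree $n^{1-\delta}$. The exponents $1/3$ and $1/2$ are best possible. As an application, we find the recovery threshold for the $d$-dimensional version of the planted dense cycle for every $d=d(n)$, which Mao, Wein and Zhang left open.
\end{abstract}

\tableofcontents

\section{Introduction}

Many models of networks give each vertex a hidden position and join two vertices with a probability that depends on their positions. Stochastic block models, small-world networks, soft random geometric graphs and graphons all have this form. A basic question is when an efficient algorithm can learn anything about the positions from the graph.

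For block models with a fixed number of communities, Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} predicted that the answer is given by the \emph{Kesten--Stigum (KS) bound} \cite{KS}. Recovery above the bound is efficient for block models \cite{AS} and for fixed sparse graphons \cite{ALS}. Evidence of hardness below it comes from \emph{low-degree polynomials} \cite{HS,SW22}. Sohn and Wein \cite{SW25} proved the sharp low-degree bound for a fixed number of communities. Chin, Mossel, Sohn and Wein \cite{CMSW} proved it for the symmetric model with $q\ll\sqrt n$ communities, sharpening \cite{LG}. They also showed that the bound can be beaten when $q\gg\sqrt n$; see also \cite{CGV}. Conditional hardness results appear in \cite{DHSS,Li}. All these arguments need either a small rank or an explicit form of the signal.

Geometric models typically have infinite rank. Mao, Wein and Zhang \cite{MWZ} studied the \emph{planted dense cycle}, whose positions lie on a circle. They located its low-degree detection and recovery thresholds up to factors $n^{\delta}$ and found a gap between them. Both differ from the information-theoretic thresholds \cite{MWZ24}. They asked what happens on the sphere $\mathcal S^{d-1}$, especially when $d$ grows with $n$. There has since been much progress on detecting spherical geometry \cite{MWX,DMSWX,HL}, a problem that goes back to \cite{BDER}. For recovery there are spectral algorithms and information-theoretic thresholds, for example \cite{MWX,FZ}. We know of no general determination of the computational threshold.

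In this paper we prove that the KS bound is the sharp low-degree recovery threshold for whole classes of latent spaces at once. The space and the kernel may depend on $n$ in any way. We also find where this universality ends. It ends at average degree $n^{1/3}$ in general, and at $n^{1/2}$ when all positions look alike. For monotone kernels on spheres it continues to degree $n^{1-\delta}$, in every dimension. Our lower bounds are unconditional statements about polynomials. For other algorithms they are only evidence, since low-degree hardness does not always imply computational hardness \cite{Mao}.

\paragraph{Notation}
We identify a set $\alpha$ of pairs from $[n]=\{1,\dots,n\}$ with a graph that has $|\alpha|$ edges and vertex set $V(\alpha)$. For an array $X$, let $X_\alpha:=\prod_{ij\in\alpha}X_{ij}$. A kernel $W$ is also viewed as an integral operator. Its operator norm is $\|W\|$, and $W^\ell(x,y)$ is the kernel of its $\ell$th operator power. Suprema over latent positions are essential suprema. We write $\|X\|_s:=(\E|X|^s)^{1/s}$. Throughout, $n$ is large and $\delta\in(0,0.1)$ is a constant.

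\section{Models and main results}

\subsection{Latent space graphs}

\begin{definition}[Model $\cP$]\label{def:model}
Let $(\Omega,\mu)$ be a standard probability space and let $0<r<1$. Let $K:\Omega^2\to[0,1]$ be symmetric and measurable, with $\int K(x,y)\,d\mu(y)=r$ for every $x$. Draw $x_1,\dots,x_n$ independently from $\mu$. Given these positions, the entries $A_{ij}$, $i<j$, of the adjacency matrix are independent Bernoulli variables with means $K(x_i,x_j)$.
\end{definition}

All of $\Omega,\mu,K,r$ may depend on $n$. We call $nr$ the average degree. Equal expected degrees are the usual setting of the KS bound, since degrees otherwise reveal information on their own. We assume throughout that, for a constant $B$,
\begin{equation}\label{eq:B}
B^{-1}\le \frac{K}{r}\le B,\qquad B^{-1}\le\frac{1-K}{1-r}\le B .
\end{equation}
Implied constants may depend on $B$ and $\delta$.

\begin{definition}
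The model is \emph{homogeneous} if $K$ is invariant under a transitive group of measure-preserving bijections of $\Omega$. It is \emph{monotone spherical} if $\mu$ is uniform on $\Omega=\mathcal S^{d-1}$ for some $d=d(n)\ge2$, and $K(x,y)$ is a nondecreasing function of $\langle x,y\rangle$.
\end{definition}

Every kernel that depends only on distance in a sphere, torus or hypercube is homogeneous. We standardize the observations and the kernel by
\[
Y_{ij}:=\frac{A_{ij}-r}{\sqrt{r(1-r)}},\qquad W:=\frac{K-r}{\sqrt{r(1-r)}},\qquad W_{ij}:=W(x_i,x_j)=\E[Y_{ij}\mid x].
\]
Each row of $W$ has mean zero. Three parameters will matter:
\[
\lambda:=\sup|W|,\qquad \sigma^2:=\sup_x\int W(x,y)^2\,d\mu(y),\qquad \theta:=n\|W\|^2 .
\]
If $\lambda_2$ is the largest nontrivial eigenvalue of the Markov kernel $K/r$ in absolute value, then $\theta=nr\lambda_2^2/(1-r)$. So the KS bound is $\theta=1$.

Let $V(x_i,x_j):=\E[Y_{ij}^2\mid x]$ and $S_{ij}=S(x_i,x_j):=\Var(Y_{ij}\mid x)$. Direct computation gives
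\begin{equation}\label{eq:VS}
0\le V\le B,\quad \int V(x,y)\,d\mu(y)=1,\quad B^{-2}\le S\le B^2,\quad \int S(x,y)\,d\mu(y)\ge1-\sigma^2 .
\end{equation}
Also $\|W\|\le\sigma\le\min\{1,\lambda\}$ and $\lambda=O(\sqrt r)$.

Positions are identifiable only up to symmetry, so we ask for information about a pair of them.

\begin{problem}[Recovery]
Given $A\sim\cP$, estimate a bounded function $\chi=\chi(x_1,x_2)$.
\end{problem}

\subsection{Overview of results}

Let $\R[A]_{\le D}$ be the space of polynomials of degree at most $D$ in the entries of $A$. Define
\[
\Corr_{\le D}:=\sup_{f\in\R[A]_{\le D}}\ \sup_{\chi}\ \frac{\Cov(f,\chi)}{\sqrt{\Var f\cdot\Var\chi}} .
\]
Because of the supremum over $\chi$, the statement $\Corr_{\le D}=o(1)$ rules out every target at once. This includes labels, distances and the edge probability $K(x_1,x_2)$ itself.

\begin{theorem}[Summary of universality]\label{thm:main}
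Suppose that one of the following holds:
\begin{itemize}
\item[(a)] the model is arbitrary and $nr\le n^{1/3-\delta}$;
\item[(b)] the model is homogeneous and $nr\le n^{1/2-\delta}$;
\item[(c)] the model is monotone spherical and $nr\le n^{1-\delta}$.
\end{itemize}
Then there are constants $c,C>0$ for which the following hold.
\begin{itemize}
\item \textbf{(Lower bound)} If $\theta\le1$, then $\Corr_{\le n^c}\le n^{-c}$.
\item \textbf{(Upper bound)} If $\theta\ge1+\delta$, then $\Corr_{\le C\log n}\ge1-\theta^{-1/2}-o(1)$.
\end{itemize}
The lower bound becomes false if $1/3-\delta$ in (a) is replaced by $1/3+\delta$, or $1/2-\delta$ in (b) by $1/2+\delta$.
\end{theorem}

\begin{proof}
Recall that $\sigma\le\lambda=O(\sqrt r)$. In cases (a) and (b), the parameter $\gamma_*$ of Theorem~\ref{thm:lower} is $O(n^{-\delta})$, and that theorem gives the lower bound. In case (c), apply Theorem~\ref{thm:sphere}(i) with $\delta/3$ to a centered $\chi$. Theorem~\ref{thm:upper} gives the upper bound in all three cases. The last statement is Theorem~\ref{thm:examples}.
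\end{proof}

The two exponents have a simple meaning. At degree $n^{1/3}$, a typical vertex starts to lie in triangles. Their number can reveal its position, unless all positions look alike. At degree $n^{1/2}$, a typical pair starts to have common neighbors.

The theorems behind this summary restrict the signal $W$ and not the density, so they also cover denser graphs with weaker signals. For the $d$-dimensional planted dense cycle, with neighborhoods of measure $\tau$ and edge signal $\lambda_0$, the threshold is
\[
n\lambda_0^2\tau^2\big(1-\tau^{2/(d-1)}\big)=1
\]
for all $d$ (Corollary~\ref{cor:caps}). We also obtain a detection-recovery gap in any of our models whose spectrum is sufficiently spread out (Proposition~\ref{prop:gap}).

\paragraph{Technical contributions}
The lower bound has three ingredients. The first is an inequality for subgraph densities of an arbitrary signed kernel, which gains one operator norm per vertex (Lemma~\ref{lem:sweep}). It is related to the graph-sum bounds of Mingo and Speicher \cite{MS} and the signed density inequalities of Lov\'asz \cite{Lov}. Its proof uses an edge version of $st$-numbering \cite{LEC}. The second is a version of the cumulant method \cite{SW22} that keeps the exact constant when edge variances depend on the positions (Proposition~\ref{prop:cert}). It is a dual certificate in the sense of \cite{SW25}. The third is needed in high dimension, where cumulants are much smaller than the moments that define them. We capture this cancellation by treating $d^{-1/2}$ as a complex variable (Lemma~\ref{lem:schwarz}). The upper bound uses the self-avoiding walks of \cite{HS,MWZ}.

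\paragraph{Open problems}
We need $K$ to be bounded below, which excludes noiseless geometric graphs and planted colorings. For dense spherical graphs with $\lambda=\Theta(1)$, our bounds match only up to a factor $n^\delta$. Finally, we do not know what replaces the KS bound for general kernels beyond the two critical degrees.

\section{The recovery problem}

\subsection{Lower bound}

We bound a quantity larger than the correlation, the \emph{sensitivity}
\[
\Sens_{\le D}:=\sup_{f\in\R[A]_{\le D}}\sup_\chi\frac{\Cov(f,\chi)}{\|\chi\|_1\sqrt{\Var f}}
=\sup_{f\in\R[A]_{\le D}}\ \sup_{x_1,x_2}\frac{|\E[f\mid x_1,x_2]-\E f|}{\sqrt{\Var f}} .
\]
Centering $\chi$ shows that $\Corr_{\le D}\le\Sens_{\le D}$. Let
\[
\gamma:=\max\{\lambda,\sqrt n\,\sigma^2\},\qquad
\gamma_*:=\begin{cases}\gamma&\text{if the model is homogeneous,}\\ \gamma\max\{1,\gamma^{1/2}n^{1/4}\}&\text{otherwise.}\end{cases}
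\]

\begin{theorem}[Recovery lower bound]\label{thm:lower}
There is a constant $C=C(B)$ such that, if $\theta\le1$ and $CD^{11}\gamma_*\le1$, then
\[
\Sens_{\le D}\le CD^{11}\gamma_* .
\]
Conversely, every model with $\theta\le1$ has $\Sens_{\le2}\ge\gamma/2$.
\end{theorem}

The two terms of $\gamma$ are the signals in the edge $A_{12}$ and in the signed count of common neighbors. So in a homogeneous model below the KS bound, all low-degree polynomials are uninformative once these two statistics are. The proof of the first statement uses only the lower bounds in \eqref{eq:B}. For example, the sparse symmetric block model of \cite{CMSW} has $\gamma\asymp q/\sqrt n$, and we recover their range $q\ll\sqrt n$.

We now describe the proof, which is given in Sections~\ref{sec:densities} and~\ref{sec:lower}. Fix a nonempty set $R\subseteq[n]$ of \emph{roots} and a graph $G$. The vertices in $V(G)\setminus R$ are \emph{free}. Let
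\[
u=u(G):=|V(G)\setminus R|,\qquad k=k(G):=|G|-u(G).
\]
Let $G/R$ be the multigraph in which $R$ is merged into one vertex $*$, present even if isolated. If $G/R$ is connected, then $k$ is its cycle rank. We call $G$ \emph{$R$-good} if $G/R$ is connected and no free vertex has degree one. For a bounded function $h$ of $x_R=(x_i)_{i\in R}$, let $\kappa(h;G)$ be the joint cumulant of $h$ and $(W_e)_{e\in G}$.

\begin{proposition}\label{prop:cert}
Let $\zeta\in\{0,n^{-D}\}$ and $\|h\|_*:=\|h\|_1+\zeta\|h\|_2$. Suppose that
\begin{equation}\label{eq:hyp}
|\kappa(h;G)|\le\|h\|_*\,\eps^{u}\,\Gamma^{k}
\end{equation}
for all $R\supseteq\{1,2\}$, all bounded $h(x_R)$, and all nonempty $R$-good $G$ with $|G|\le D$ and $|R\cup V(G)|\le D+2$. Then there is $C=C(B)$ such that the following hold for all $f\in\R[A]_{\le D}$ and all $\chi$.
\begin{itemize}
\item[(i)] If $n\eps^2\le1$, $D\sigma^2\le1/2$ and $CD^8\Gamma\le1$, then $|\Cov(f,\chi)|\le CD^8\Gamma\,\|\chi\|_*\sqrt{\Var f}$.
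\item[(ii)] If $n\eps^2\le n^{-\delta}$, $\Gamma\le(\log n)^{O(1)}$ and $D=o\big((\frac{\log n}{\log\log n})^2\big)$, then $|\Cov(f,\chi)|\le C\|\chi\|_*\sqrt{\Var f}$.
\end{itemize}
\end{proposition}

Thus each free vertex has to contribute a factor $\|W\|$, with no loss, while each independent cycle may lose a power of $D$. Replacing $W$ by $|W|$ would destroy the cancellation that makes $\|W\|$ small. The next lemma preserves it.

\begin{lemma}\label{lem:sweep}
Let $\eps,\gamma>0$ be any numbers with $\|W\|\le\eps$, $\lambda\le\gamma$ and $\sigma^2\le\gamma\eps$. If $G/R$ is connected and has no bridge, then $|\E[W_G\mid x_R]|\le\eps^u\gamma^k$ almost surely.
\end{lemma}

In a homogeneous model, graphs with a bridge contribute zero. In general they do not, and this accounts for the difference between the exponents $1/2$ and $1/3$.

\subsection{Upper bound}

Let $T_\ell:=\sum_PY_P$, where $P$ ranges over the self-avoiding paths with $\ell$ edges from vertex $1$ to vertex $2$.

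\begin{theorem}[Recovery upper bound]\label{thm:upper}
Suppose that $\theta\ge1+\delta$ and $2\log n/\log\theta\le\ell=O(\log n)$. Suppose also that $n\sigma^4\log^3n=o(1)$, or that the model is homogeneous and $\sigma^2\log^3n=o(1)$. Then the correlation between $T_\ell$ and $W^\ell(x_1,x_2)$ is at least $1-\theta^{-1/2}-o(1)$. A randomized polynomial-time estimator satisfies the same bound.
\end{theorem}

The proof is in Section~\ref{sec:upper}. It needs no spectral gap, and uses instead the log-convexity of $\ell\mapsto\tr W^{2\ell}$.

\subsection{Optimality of the exponents}

\begin{theorem}\label{thm:examples}
There is a model with $nr=n^{1/3+\delta}$, and a homogeneous model with $nr=n^{1/2+\delta}$, each with the following properties. The space $\Omega$ is finite, $r/2\le K\le3r/2$, and $\theta=O(n^{-\delta})$, yet $\Corr_{\le D}=1-o(1)$ for a constant $D=D(\delta)$.
\end{theorem}

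In the first model, the triangles at a vertex carry a faint signal about a hidden sign. Pooling these signals over a neighborhood identifies a small hidden community. In the second, common neighbors identify the pairs with equal positions. See Section~\ref{sec:examples}.

\section{Geometry in every dimension}

\subsection{Lower bound}

On a sphere of large dimension, $\sqrt n\sigma^2$ can be large even though $\theta\le1$. Two nearly equal positions could then be recognized from their common neighbors, but such pairs are far too rare to occur. A small $L^2$ term discounts them.

\begin{theorem}[Lower bound on spheres]\label{thm:sphere}
Consider a monotone spherical model in any dimension $d\ge2$. For all $f\in\R[A]_{\le D}$ and all $\chi$,
\[
|\Cov(f,\chi)|\le\Delta\,\big(\|\chi\|_1+n^{-1}\|\chi\|_2\big)\sqrt{\Var f},
\]
where, for a constant $c=c(\delta)>0$:
\begin{itemize}
\item[(i)] $\Delta=n^{-\delta/2}$ if $\theta\le1$, $\lambda\le n^{-\delta}$ and $D\le n^c$;
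\item[(ii)] $\Delta=O(1)$ if $\theta\le n^{-\delta}$ and $D=o\big((\frac{\log n}{\log\log n})^2\big)$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:sphere}. For small $d$, monotonicity bounds $\sigma^2$ in terms of $\|W\|$, so Lemma~\ref{lem:sweep} applies. For large $d$, we show that each free vertex of degree at least three gains a factor of about $d^{-1/2}$ in the cumulant.

\subsection{Planted dense spheres and the gap}

Let $t$ satisfy $\p\{\langle x_1,x_2\rangle\ge t\}=\tau$ on $\mathcal S^{d-1}$. The \emph{planted dense sphere} has $K(x,y)=p$ if $\langle x,y\rangle\ge t$, and $K(x,y)=q$ otherwise. For $d=2$ it is the planted dense cycle. Put $\lambda_0:=(p-q)/\sqrt{r(1-r)}$ and $\chi_0:=\one\{\langle x_1,x_2\rangle\ge t\}$. As in \cite{MWZ}, a polynomial $f$ \emph{weakly recovers} $\chi_0$ if $\E[f\chi_0]/\|f\|_2=\omega(\tau)$.

\begin{corollary}\label{cor:caps}
Suppose that $q<p\le1/2$, $p=O(q)$ and $n^{-1}\le\tau\le n^{-\delta}$. For every $d=d(n)\ge2$,
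\[
\theta=(1+o(1))\,n\lambda_0^2\tau^2\big(1-\tau^{2/(d-1)}\big).
\]
\begin{itemize}
\item If $\theta\ge1+\delta$, then a polynomial of degree $O(\log n)$ weakly recovers $\chi_0$.
\item If $\theta\le1$ and $\lambda_0\le n^{-\delta}$, then no polynomial of degree $n^c$ does, where $c=c(\delta)>0$.
\item If $\theta\le n^{-\delta}$, then no polynomial of degree $o\big((\frac{\log n}{\log\log n})^2\big)$ does.
\end{itemize}
\end{corollary}

The dimension has no effect while $d\ll\log(1/\tau)$. For larger $d$, the signal decays like $\log(1/\tau)/d$. For instance, if $p=2q=n^{-a}$, $\tau=n^{-b}$ and $d=n^{g}$, then the phase boundary is $a+2b+g=1$.

Our lower bounds also show that detection-recovery gaps are common. For detection we use the standard signed $4$-cycle count; see, e.g., \cite{JKL}. A statistic \emph{strongly separates} two laws if both of its standard deviations are of smaller order than the difference of its means.

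\begin{proposition}\label{prop:gap}
In any model with $\theta\le1$ and $n^2\tr W^4\to\infty$, a polynomial of degree $4$ strongly separates $\cP$ from $G(n,r)$.
\end{proposition}

Under any hypothesis of Theorem~\ref{thm:main}, detection is easy in this regime and recovery is low-degree hard. In a monotone spherical model $n^2\tr W^4\ge d\theta^2$ by Lemma~\ref{lem:monotone}, so the regime contains $d^{-1/2}\ll\theta\le1$.

\section{Additional proofs}

\subsection{Rooted densities}\label{sec:densities}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Replacing $W$ by $W/\gamma$ and $\eps$ by $\eps/\gamma$, we may assume $\gamma=1$.

We first order the edges so that each edge not incident to $*$ shares an endpoint with an earlier edge, and also with a later edge. A connected bridgeless multigraph can be built from $*$ by adding ears \cite{Rob}. An ear is a path, possibly closed, whose ends are already present and whose interior vertices are new. Start with a list of two auxiliary edges at $*$. Every vertex present then lies on at least two listed edges. So for an ear with ends $a,b$ there are distinct listed edges $e\ni a$ and $e'\ni b$. Reversing the ear if necessary, assume that $e$ precedes $e'$. Insert the edges of the ear directly after $e$, in order from $a$ to $b$. This preserves the required property. At the end, discard the auxiliary edges.

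Say that an edge \emph{opens} a free vertex if it is the first edge at that vertex, and \emph{closes} it if it is the last. In our order, each edge opens at most one vertex and closes at most one. These two vertices differ, because free vertices have degree at least two.

Fix $x_R$. Let $F_i$ be the product of the first $i$ edge weights, integrated over the positions of the vertices closed so far. It is a function of the positions of the vertices that have been opened and not closed. There are four cases for the $i$th edge.
\begin{itemize}
\item It neither opens nor closes a vertex. Then $\|F_i\|_2\le\|F_{i-1}\|_2$, since $|W|\le1$.
\item It only opens a vertex. Integrating $F_i^2$ over that vertex gives $\|F_i\|_2\le\sigma\|F_{i-1}\|_2$.
\item It only closes a vertex. Cauchy--Schwarz in that vertex gives $\|F_i\|_2\le\sigma\|F_{i-1}\|_2$.
\item It closes one endpoint and opens the other. Then $F_i$ is obtained by applying the operator $W$ to one coordinate of $F_{i-1}$, so $\|F_i\|_2\le\eps\|F_{i-1}\|_2$.
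\end{itemize}
Since $\sigma\le\eps^{1/2}$, every opening and every closing contributes a factor $\eps^{1/2}$. There are $u$ of each. Finally, $F_0=1$ and $F_{|G|}=\E[W_G\mid x_R]$.
\end{proof}

The proof allows different kernels on different edges. For edges incident to a root, it does not use the operator norm.

\begin{lemma}\label{lem:bridges}
Let $\eps,\gamma$ be as in Lemma~\ref{lem:sweep}. Put $\bar\gamma:=\gamma$ in a homogeneous model, and $\bar\gamma:=\gamma\max\{1,\sqrt{\gamma/\eps}\}$ otherwise. If $G/R$ is connected, then $|\E[W_G\mid x_R]|\le\eps^u\bar\gamma^k$.
\end{lemma}

\begin{proof}
Suppose that the model is homogeneous and $G/R$ has a bridge. Let $y$ be its endpoint on the side that does not contain $*$. Integrating out the other vertices on that side gives an invariant, hence constant, function of $x_y$. Integrating the bridge over $x_y$ then gives zero. If there is no bridge, apply Lemma~\ref{lem:sweep}.

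In general, we may assume that no free vertex has degree one, since otherwise the expectation is zero. Contract each $2$-edge-connected component of $G/R$ to obtain a tree rooted at the component of $*$. Let $j$ be its number of non-root leaves. Each of these $j$ components contains a cycle, so $j\le k$. Join each of them to a root by a new edge with the constant kernel $b:=\min\{\gamma,\sqrt{\gamma\eps}\}$. The new graph has no bridge, so $b^j|\E[W_G\mid x_R]|\le\eps^u\gamma^{k+j}$. The claim follows because $\gamma/b=\bar\gamma/\gamma\ge1$.
\end{proof}

\subsection{Recovery lower bound}\label{sec:lower}

We use the standard identities
\begin{align}
\kappa(X_0,\dots,X_m)&=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}\E\prod_{i\in J}X_i,\label{eq:cum}\\
\E[hW_\alpha]&=\sum_{G\subseteq\alpha}\kappa(h;G)\,\E W_{\alpha\setminus G}.\label{eq:mom}
\end{align}
Here $\pi$ ranges over the partitions of $\{0,\dots,m\}$, and $\sum_\pi(|\pi|-1)!\le(m+1)^m$. A joint cumulant vanishes if its arguments split into two nonempty independent groups.

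An $R$-good graph decomposes into \emph{threads}. These are the maximal paths, possibly closed, whose interior vertices are free and have degree two. If $u'$ free vertices have degree at least three, then the number of threads is $m=u'+k$. Counting thread ends gives $2m\ge3u'$, so
\begin{equation}\label{eq:threads}
u'\le2k,\qquad m\le3k .
\end{equation}

\begin{lemma}\label{lem:cumulant}
If $G$ is not $R$-good, then $\kappa(h;G)=0$. Suppose that $G$ is $R$-good and that its $i$th thread has length $\ell_i$ and ends $a_i,b_i$. Then
\begin{equation}\label{eq:reduce}
\kappa(h;G)=\kappa\big(h,W^{\ell_1}(x_{a_1},x_{b_1}),\dots,W^{\ell_m}(x_{a_m},x_{b_m})\big).
\end{equation}
Moreover, in the notation of Lemma~\ref{lem:bridges}, \eqref{eq:hyp} holds with $\zeta=0$ and $\Gamma=(D+1)^3\bar\gamma$.
\end{lemma}

\begin{proof}
If $G/R$ is disconnected, the cumulant vanishes by independence. A term of \eqref{eq:cum} vanishes if a free vertex has degree one in some block, because the rows of $W$ have mean zero. This proves the first claim. It also shows that only partitions which split no thread contribute. Integrating out the interior vertices of the threads gives \eqref{eq:reduce}.

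Up to its coefficient, each remaining term factors as $\E[hW_{G_0}]\prod_{i\ge1}\E W_{G_i}$. Here $G_0,G_1,\dots$ partition $G$, the graph $G_0/R$ is connected, and each other $G_i$ is connected. Since $G/R$ is connected, we can order the pieces so that $G_i$ meets $R_i:=R\cup V(G_0)\cup\dots\cup V(G_{i-1})$ for $i\ge1$. Apply Lemma~\ref{lem:bridges} to $G_0$ with roots $R$, and to $G_i$ with roots $R_i$. Every free vertex of $G$ is free in exactly one piece, so the product is at most $\|h\|_1\eps^u\bar\gamma^{|G|-u}$ in absolute value. The coefficients have total size at most $(m+1)^m\le(D+1)^{3k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
We construct a variable $U$ of small variance that has the same inner products as $\chi$ with all polynomials of degree at most $D$. In this proof, ``good'' means $\{1,2\}$-good.

\emph{Construction.} Let $Z_{ij}:=Y_{ij}-W_{ij}$, $z_\beta:=\E S_\beta$ and $h_\beta:=S_\beta/z_\beta$. Given the positions, the $Z_{ij}$ are independent and centered. Hence
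\[
\E[Z_\beta Z_{\beta'}]=\one\{\beta=\beta'\}\,z_\beta,\qquad
\E[Z_\beta Y_\alpha]=\one\{\beta\subseteq\alpha\}\,z_\beta\,\E[h_\beta W_{\alpha\setminus\beta}].
\]
Since $\kappa(h_\alpha;\varnothing)=1$, we can define numbers $a_\alpha$ for $|\alpha|\le D$ recursively by
\begin{equation}\label{eq:rec}
\sum_{\beta\subseteq\alpha}a_\beta\,\kappa(h_\beta;\alpha\setminus\beta)=\kappa(\chi;\alpha).
\end{equation}
For $\alpha\ne\varnothing$ the term $\beta=\varnothing$ vanishes, as $h_\varnothing=1$. Set $U:=\sum_{|\beta|\le D}a_\beta Z_\beta/z_\beta$. By \eqref{eq:mom} and \eqref{eq:rec}, for $|\alpha|\le D$,
\[
\E[UY_\alpha]=\sum_{\beta\subseteq\alpha'\subseteq\alpha}a_\beta\,\kappa(h_\beta;\alpha'\setminus\beta)\,\E W_{\alpha\setminus\alpha'}
=\sum_{\alpha'\subseteq\alpha}\kappa(\chi;\alpha')\,\E W_{\alpha\setminus\alpha'}=\E[\chi Y_\alpha].
\]
These $Y_\alpha$ span $\R[A]_{\le D}$ as functions of $A$. Therefore $\Cov(f,\chi)=\Cov(f,U)$, and
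\begin{equation}\label{eq:dual}
\Cov(f,\chi)^2\le\Var f\cdot\sum_{0<|\alpha|\le D}a_\alpha^2/z_\alpha .
\end{equation}

\emph{The coefficients.} Unroll \eqref{eq:rec}. For $\alpha\ne\varnothing$, this writes $a_\alpha$ as a signed sum, over chains $\varnothing\ne\beta_1\subsetneq\dots\subsetneq\beta_j=\alpha$, of the products
\[
\kappa(\chi;\beta_1)\prod_{i<j}\kappa(h_{\beta_i};\beta_{i+1}\setminus\beta_i).
\]
By Lemma~\ref{lem:cumulant}, a product vanishes unless $\beta_1$ is good and each $\beta_{i+1}\setminus\beta_i$ is good for the roots $\{1,2\}\cup V(\beta_i)$. In that case every $\beta_i$ is good, and so is a union of threads of $\alpha$. By \eqref{eq:threads}, there are at most $m^m\le D^{3k}$ such chains. The parameters $u$ and $k$ add along a chain. Each step has $k\ge1$, so $j\le k(\alpha)$. Also $\|h_\beta\|_*\le1+\zeta B^{4D}\le2$. Thus $a_\alpha=0$ unless $\alpha$ is good, and then \eqref{eq:hyp} gives
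\[
|a_\alpha|\le\|\chi\|_*\,\eps^u(2D^3\Gamma)^k .
\]
To bound $z_\alpha$, choose a spanning tree of $\alpha/\{1,2\}$. Use $S\ge B^{-2}$ on the other $k$ edges, and integrate out the leaves of the tree one at a time. By \eqref{eq:VS},
\[
z_\alpha\ge s^uB^{-2k},\qquad s:=\max\{1-\sigma^2,B^{-2}\}.
\]

\emph{Summation.} Up to the labels of its free vertices, a good graph is described by the two ends and the length of each of at most $3k$ threads. So for each $k\ge1$ there are at most $((D+2)^2D+1)^{3k}\le(3D)^{9k}$ shapes. A shape has at most $n^u$ labelings. Its contribution to the sum in \eqref{eq:dual} is therefore at most
\[
\|\chi\|_*^2\,(n\eps^2/s)^u\,(2BD^3\Gamma)^{2k}.
\]
In case (i), $(n\eps^2/s)^u\le(1-\sigma^2)^{-D}\le2$. Summing over shapes and over $k\ge1$ gives $O(D^{15}\Gamma^2)\|\chi\|_*^2$.

In case (ii), the only graph with $u=0$ is the edge $12$. It has $|a_\alpha|\le\lambda\|\chi\|_1$ and contributes $O(\|\chi\|_1^2)$. For $u\ge1$ we have $k\le\min\{D,(u+2)^2\}\le3u\sqrt D$. Since $(\log n)^{O(\sqrt D)}=n^{o(1)}$, these graphs contribute at most $\|\chi\|_*^2\sum_{u\ge1}(n^{-\delta+o(1)})^u=o(\|\chi\|_*^2)$.
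\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\eps=n^{-1/2}$ in Lemma~\ref{lem:cumulant}, so that $\bar\gamma=\gamma_*$. Since $\sigma\le\gamma_*$, Proposition~\ref{prop:cert}(i) applies and gives the first statement.

For the converse, $Y_{12}$ has mean zero, variance one and conditional mean $W_{12}$. So $\Sens_{\le2}\ge\lambda$. Next, $T_2$ has mean zero, conditional mean $(n-2)W^2(x_1,x_2)$, and variance at most $n+n^2\tr W^4\le2n$. It remains to check that $\sup W^2(x,y)\ge\sigma^2$. Cover $L^2(\mu)$ by countably many balls of radius $\eta$. One of them contains the rows $W(x,\cdot)$ for a set of $x$ of positive measure on which these rows have norm at least $\sigma-\eta$. For $x,y$ in this set, $W^2(x,y)\ge\sigma^2-O(\eta)$. Let $\eta\to0$.
\end{proof}

\subsection{Recovery upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $i\ge1$, define
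\[
a_i:=n^i\tr W^{2i},\qquad b_i:=n^i\sup_x\int W^i(x,y)^2\,d\mu(y).
\]
There are $N=(1-o(1))n^{\ell-1}$ paths, and $\E[T_\ell\mid x_1,x_2]=NW^\ell(x_1,x_2)$ has mean zero. The squared correlation is therefore $N^2\tr W^{2\ell}/\E T_\ell^2$. It suffices to show that
\begin{equation}\label{eq:second}
\sum_{P,P'}|\E[Y_PY_{P'}]|\le(1+o(1))(1-\theta^{-1/2})^{-2}\,n^{\ell-2}a_\ell .
\end{equation}

Both sequences are log-convex, by the spectral theorem. Moreover, $a_1\le b_1=n\sigma^2\le\theta^{\ell/2}$ and $b_\ell\ge a_\ell\ge\theta^\ell$. Consequently,
\begin{equation}\label{eq:convex}
a_{\ell-i}\le\theta^{-i/2}a_\ell,\quad b_{\ell-i}\le\theta^{-i/2}b_\ell\quad(0\le i<\ell),\qquad b_ib_{i'}\le b_1b_{i+i'-1}\quad(i,i'\ge1).
\end{equation}
We have $b_\ell=a_\ell$ in a homogeneous model, and $b_\ell\le n\sigma^2\theta^{\ell-1}\le n\sigma^2a_\ell$ in general.

The pairs $P=P'$ contribute $N=o(n^{\ell-2}a_\ell)$, by \eqref{eq:VS} and $a_\ell\ge n^2$. If $P\ne P'$, their common vertices and edges form $j+2$ disjoint segments for some $j\ge0$. A segment may be a single vertex. The two end segments contain $1$ and $2$; let their lengths be $m_1$ and $m_2$. Let $m\ge m_1+m_2$ be the number of common edges. Given $m_1,m_2,j$, there are at most $(2\ell^3)^j$ patterns for the lengths, locations and relative directions of the inner segments. The paths share $m+j$ interior vertices, so each pattern is realized by at most $n^{2\ell-2-m-j}$ pairs.

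Outside the segments, $P$ consists of $j+1$ subpaths whose lengths $\ell_0,\dots,\ell_j$ sum to $\ell-m$. Integrating out their interior vertices gives a product $F_P$ of kernels $W^{\ell_i}$ along the edges of a forest. Integrating out leaves shows that $\|F_P\|_2^2\le n^{-(\ell-m)}\prod_ib_{\ell_i}$. The same holds for $P'$. Each common edge carries the kernel $V$. By \eqref{eq:VS}, the end segments integrate to $1$, and each inner segment gives a factor between $0$ and $B$. Cauchy--Schwarz and \eqref{eq:convex} yield
\[
|\E[Y_PY_{P'}]|\le B^j\|F_P\|_2\|F_{P'}\|_2\le(Bn\sigma^2)^j\,n^{-(\ell-m)}\,\theta^{-m/2}\,b_\ell .
\]
For $j=0$ the expectation equals $\tr W^{2(\ell-m)}$, so $b_\ell$ can be replaced by $a_\ell$. The pairs $P\ne P'$ thus contribute at most
\[
n^{\ell-2}\sum_{m_1,m_2\ge0}\theta^{-(m_1+m_2)/2}\Big(a_\ell+b_\ell\sum_{j\ge1}(2B\ell^3\sigma^2)^j\Big).
\]
Under either hypothesis, the last factor is $(1+o(1))a_\ell$. This proves \eqref{eq:second}.

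For the running time, use color coding \cite{AYZ} as in \cite{HS}. Color the vertices $3,\dots,n$ independently and uniformly with $\ell-1$ colors. The interior of a path receives distinct colors with probability $\pi_0\ge e^{-\ell}$. The sum of $Y_P/\pi_0$ over such paths has mean $T_\ell$ given $A$. Dynamic programming computes it in time $2^\ell n^{O(1)}$. Its second moment is at most $e^{2\ell}$ times the left side of \eqref{eq:second}. Averaging over $\lceil ne^{2\ell}\rceil=n^{O(1)}$ colorings makes the added variance negligible.
\end{proof}

\subsection{The examples and the gap}\label{sec:examples}

We use one variance bound repeatedly. Let $H$ be a fixed graph with a possibly empty set $R$ of roots and with $v$ free vertices. Assign to the free vertices disjoint subsets of $[n]\setminus R$ of size $\Theta(n)$. Let $L$ be the sum of $Y_{H'}$ over the copies $H'$ of $H$ that place each free vertex in its subset. For a set $J$ of free vertices, let $g_J$ be the conditional expectation of $Y_H$ given the positions of $R\cup J$ and the edges within $R\cup J$. Two copies that agree exactly on $J$ are conditionally independent given these data. Hence
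\begin{equation}\label{eq:var}
\Var(L\mid x_R)\le\sum_{J\ne\varnothing}n^{2v-|J|}\,\E[g_J^2\mid x_R].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $M\equiv5\pmod 8$ be a large prime, and write $\mathsf e(a):=\exp(2\pi ia/M)$. On $\mathbb Z_M$, define the real even function
\[
\phi(w):=\tfrac12\sum_{a\in\{\pm1,\pm2\}}\mathsf e(aw^2),\qquad|\phi|\le2 .
\]
The Gauss sum $\E_w\mathsf e(aw^2)$ equals $M^{-1/2}$ for $a=\pm1$, and $-M^{-1/2}$ for $a=\pm2$. So $\phi$ has mean zero. Completing the square shows that its Fourier coefficients have modulus at most $2M^{-1/2}$, and that
\[
\E_{w'}\phi(w')\phi(w-w')=\one\{w=0\}+O(M^{-1/2}).
\]
For $a,b,c\in\{\pm1,\pm2\}$, the form $aw^2+bw'^2+c(w+w')^2$ has determinant $ab+bc+ca$. This vanishes only for the six permutations of $\pm(2,2,-1)$, and then the form is plus or minus a square. Hence
\[
\E_{w,w'}\phi(w)\phi(w')\phi(w+w')=\tfrac34M^{-1/2}+O(M^{-1}).
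\]
In both examples we put $a_0:=\sqrt r/4$, and we will have $|W|\le2a_0$. This gives $r/2\le K\le3r/2$.

\emph{The homogeneous model.} Take $r=n^{-1/2+\delta}$, $M\asymp n$, and $W(x,y)=a_0\phi(x-y)$ on $\mathbb Z_M$. Then $\theta=O(r)$. Let $\chi:=\one\{x_1=x_2\}$, and let $L$ count paths of length two between the roots $1$ and $2$. Given $x_1,x_2$, its variance is $O(n)$. Its conditional mean is a number $\Lambda\asymp n^{1/2+\delta}$ if $\chi=1$, and is $O(n^\delta)$ otherwise.

\emph{The general model.} Take $r=n^{-2/3+\delta}$ and $M\asymp n^{1/3+2\delta}$. There are two special positions $o_{\pm1}$, each of mass $1/(2M)$. The remaining mass is uniform on $\mathbb Z_M\times\{\pm1\}$. Set
\[
W((w,s),(w',s'))=a_0\phi(w-w')\one\{s=s'=1\},\qquad W(o_\eta,(w,s))=a_0\eta s,\qquad W(o_\eta,o_{\eta'})=0 .
\]
Every row has mean zero. Also $\|W\|\le3a_0M^{-1/2}$, so $\theta=O(n^{-\delta})$.

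Let $\chi$ be the indicator that $x_1$ is special. Let $L$ count the graph with root $1$ and edges $1a,ab,ac,bc$. Triangles through a special position integrate to zero, because $\phi$ has mean zero. So $W^3(y,y)$ is a constant of order $a_0^3M^{-1/2}$ on $\mathbb Z_M\times\{1\}$, and is zero elsewhere. Now $\E[L\mid x_1]$ is $\Theta(n^3)$ times $\int W(x_1,y)W^3(y,y)\,d\mu(y)$. It is therefore zero if $\chi=0$. If $\chi=1$, it is $\pm\Lambda$ with $\Lambda\asymp n^3a_0^4M^{-1/2}\asymp n^{3/2+\delta}$.

We apply \eqref{eq:var}, using \eqref{eq:VS}, $\|W\|^2\le1/n$ and $\sigma^4\le1/n$. Up to the symmetry between $b$ and $c$, the cases are as follows.
\begin{itemize}
\item For $J=\{a,b,c\}$, the second moment of $g_J$ is $O(1)$.
\item For $J=\{a,b\}$, it is $O(\tr W^4)=O(n^{-1})$.
\item For $J=\{b,c\}$, the kernel $\int W(x_b,y)W(x_1,y)W(y,x_c)\,d\mu(y)$ has Hilbert--Schmidt norm at most $\lambda\sigma\|W\|$. The second moment is $O(n^{-1})$.
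\item For $J=\{a\}$, we have $|W^3(x_a,x_a)|\le\sigma^2\|W\|$. The second moment is $O(n^{-2})$.
\item For $J=\{b\}$, we have $|\int W(x_1,y)W(y,x_b)W^2(y,x_b)\,d\mu(y)|\le\lambda\sigma^2\|W\|$. The second moment is $O(n^{-2})$.
\end{itemize}
Thus $\Var(L\mid x_1)=O(n^3)$.

\emph{Amplification.} In both models $\E\chi=1/M$. Given the root positions, $L/\Lambda$ has mean $\pm1$ and variance $O(n^{-2\delta})$ when $\chi=1$. It has second moment $O(n^{-2\delta})$ when $\chi=0$. Fix an even integer $m>1/\delta$. Let $f$ be the product of $m$ copies of $L/\Lambda$ built on disjoint sets of free vertices. The copies are conditionally independent, so
\[
\E(f-\chi)^2=O(n^{-2\delta}/M+n^{-2\delta m})=o(\Var\chi).
\]
The degree of $f$ is at most $4m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $L$ count $4$-cycles, with $R=\varnothing$, and put $t_4:=\tr W^4$. Under $G(n,r)$, it has mean zero and variance $O(n^4)$. Under $\cP$, it has mean $\Theta(n^4t_4)$. For $|J|=1$ we have $\E g_J^2=\E W^4(x_1,x_1)^2\le\sigma^2\|W\|^2t_4\le t_4/n$. For $|J|\in\{2,3\}$ we have $\E g_J^2=O(t_4)$, since $\tr W^6\le t_4$ and $|W^2(x,y)|\le1$. For $|J|=4$ we have $\E g_J^2=O(1)$. By \eqref{eq:var}, $\Var L=O(n^4+n^6t_4)=o(n^8t_4^2)$.
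\end{proof}

\subsection{Spheres}\label{sec:sphere}

In this subsection the model is monotone spherical. Write $\xi_{ij}:=\langle x_i,x_j\rangle$, $\xi:=\xi_{12}$ and $W^\ell(x,y)=w_\ell(\langle x,y\rangle)$. By the Funk--Hecke formula, $W$ acts on spherical harmonics of degree $j$ by the scalar $\rho_j:=\E[w_1(\xi)P_j(\xi)]$. Here $P_j$ is the Gegenbauer polynomial normalized by $P_j(1)=1$. Let $N_j$ be the multiplicity of $\rho_j$. In particular, $\rho:=\rho_1=\E[w_1(\xi)\xi]$ has $N_1=d$.

\begin{lemma}\label{lem:monotone}
We have $\|W\|=\rho$, $\sigma^2\le4\sqrt d\,\lambda\rho$, and $\E|w_\ell(\xi)|\le4\sqrt d\,\rho^\ell$ for all $\ell\ge1$. If $d\ge3$, $L\ge1$ and $|s|\le2L/\sqrt d$, then $|w_\ell(s)|\le12L\lambda\rho^{\ell-1}$.
\end{lemma}

\begin{proof}
We first show by induction that $w_\ell$ is nondecreasing. Let $\langle x,z\rangle>\langle x,z'\rangle$, and let $y\mapsto y'$ be the reflection that exchanges $z$ and $z'$. Then
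\[
W^{\ell+1}(x,z)-W^{\ell+1}(x,z')=\frac12\int\big(W^\ell(x,y)-W^\ell(x,y')\big)\big(W(y,z)-W(y,z')\big)\,d\mu(y).
\]
Each factor is zero or has the sign of $\langle y,z-z'\rangle$, so the integral is nonnegative.

Next, every bounded nondecreasing $w$ with $\E w(\xi)=0$ satisfies $\E|w(\xi)|\le4\sqrt d\,\E[w(\xi)\xi]$. Indeed, $w$ is a nonnegative mixture of centered steps $\one\{\xi\ge a\}-\pi_a$, where $\pi_a:=\p\{\xi\ge a\}$. By symmetry it suffices to check one step with $a\ge0$. Its $L^1$ norm is at most $2\pi_a$. Its covariance with $\xi$ is at least $\pi_a\E|\xi|$, and
\[
\E|\xi|\ge(\E\xi^2)^{3/2}(\E\xi^4)^{-1/2}\ge(3d)^{-1/2}.
\]
Taking $w=w_\ell$ gives $\E|w_\ell(\xi)|\le4\sqrt d\rho^\ell$. The case $\ell=1$ gives the bound on $\sigma^2$. By the Schur test, $\|W\|^\ell\le\E|w_\ell(\xi)|$. Letting $\ell\to\infty$ gives $\|W\|=\rho$.

The last claim is trivial for $\ell=1$. For $\ell\ge2$ we have $w_\ell=\sum_{j\ge1}\rho_j^\ell N_jP_j$, where $\sum_j\rho_j^2N_j=\sigma^2$. Laplace's formula states that $P_j(s)=\E(s+i\eta\sqrt{1-s^2})^j$, where $\eta$ is a coordinate of a uniform point of $\mathcal S^{d-2}$. The quantity raised to the power $j$ has modulus at most one. So for $j\ge1$,
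\[
|P_j(s)|\le\big(s^2+1/(d-1)\big)^{1/2}\le3L/\sqrt d .
\]
Hence $|w_\ell(s)|\le3L\sigma^2\rho^{\ell-2}/\sqrt d\le12L\lambda\rho^{\ell-1}$.
\end{proof}

\begin{lemma}\label{lem:schwarz}
Let $R\subseteq[v]$ with $|R|\ge2$. Let $L\ge1$ and $N:=d-v-1\ge(vL)^6$. Let $\cB$ be the event that $|\xi_e|\le L/\sqrt N$ for all pairs $e$ in $[v]$, and suppose $\p(\cB)\ge1/2$. Let $h$ be a bounded function of $(\xi_e)_{e\subseteq R}$. For $i\in[m]$, let $X_i$ be a bounded function of $\xi_{e_i}$, where the pairs $e_i$ cover $[v]\setminus R$. Let $I\subseteq[m]$ index distinct pairs, none contained in $R$. Then the joint cumulant conditional on $\cB$ satisfies
\[
|\kappa_\cB(h,X_1,\dots,X_m)|\le8^{m+1}(m+1)^m\Big(\frac{(vL)^3}{\sqrt N}\Big)^{v-|R|}\|h\|_1\prod_{i\in I}\|X_i\|_1\prod_{i\notin I}\sup_\cB|X_i| .
\]
\end{lemma}

\begin{proof}
The Gram matrix of $x_1,\dots,x_v$ has density proportional to its determinant raised to the power $N/2$ \cite[Theorem~5.1.3]{Mui}. Write this matrix as $\mathrm{Id}+z_0g$, where $z_0:=N^{-1/2}$ and $g$ has zero diagonal. Let $\nu$ be the law under which the entries $g_e$ are independent standard Gaussians conditioned to lie in $[-L,L]$. Expanding $\frac N2\log\det(\mathrm{Id}+z_0g)$ shows that the law of $g$ given $\cB$ is $\nu_{z_0}$, where
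\[
d\nu_z:=\frac{e^{Q_z}}{\E_\nu e^{Q_z}}\,d\nu,\qquad Q_z:=\sum_{j\ge3}\frac{(-1)^{j+1}}{2j}z^{j-2}\tr g^j .
\]
We have $|\tr g^j|\le(vL)^j$. So for complex $z$ with $|z|\le(vL)^{-3}$, we get $|Q_z|\le2/9$ and $|e^{Q_z}-1|\le1/4$. On this disc, which contains $z_0$, it follows that $3/5\le|d\nu_z/d\nu|\le5/3$.

Define $F(z)$ by the right side of \eqref{eq:cum}, with $X_0=h$ and with moments taken under $\nu_z$. It is analytic on the disc. Under $\nu$, the variables $h$ and $X_i$, $i\in I$, are independent. Each of them satisfies $\E_\nu|X|\le\frac53\E[|X|\mid\cB]\le4\|X\|_1$. Hence, on the disc,
\[
|F(z)|\le8^{m+1}(m+1)^m\|h\|_1\prod_{i\in I}\|X_i\|_1\prod_{i\notin I}\sup_\cB|X_i| .
\]
By the Schwarz lemma, it suffices to show that $F$ vanishes at $0$ to order at least $v-|R|$.

For small $z$, expanding the cumulant generating function gives
\[
F(z)=\sum_{b\ge0}\frac1{b!}\,\kappa_\nu(h,X_1,\dots,X_m,\underbrace{Q_z,\dots,Q_z}_{b}).
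\]
Expand each trace as a sum over closed walks. The coefficient of $z^a$ is then a finite combination of cumulants. Their arguments are $h$, the $X_i$, and monomials of closed walks whose lengths satisfy $\sum_s(j_s-2)=a$.

Since $\nu$ is a product measure, such a cumulant is zero unless its arguments can be listed, starting from $h$, so that each shares a variable $g_e$ with an earlier one. Follow the vertices covered along this list, starting with $R$. An argument $X_i$ covers no new vertex. A walk of length $j$ contains a pair that is already covered, so it covers at most $j-2$ new vertices. All $v$ vertices are covered in the end. Therefore $a\ge v-|R|$.
\end{proof}

\begin{proposition}\label{prop:spherecum}
Let $D\le n$ and $\eps\ge\max\{\rho,n^{-1}\}$. In every dimension $d\ge2$, \eqref{eq:hyp} holds with $\zeta=n^{-D}$ and $\Gamma=\max\{\lambda,n^{-1}\}(D\log n)^{C}$, for an absolute constant $C$.
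\end{proposition}

\begin{proof}
Suppose that $d\le(D\log n)^{10}$. By Lemma~\ref{lem:monotone}, the hypotheses of Lemma~\ref{lem:sweep} hold with $\gamma=4\sqrt d\lambda$. The claim then follows from Lemma~\ref{lem:cumulant}.

Now suppose that $d>(D\log n)^{10}$. Averaging $h$ over the orthogonal group preserves $\kappa(h;G)$ and does not increase $\|h\|_*$. So we may assume that $h$ is a function of inner products. Use \eqref{eq:reduce}, and write $X_i:=W^{\ell_i}(x_{a_i},x_{b_i})$. If $a_i=b_i$ for some $i$, then $X_i$ is constant and the cumulant is zero. Otherwise we apply Lemma~\ref{lem:schwarz} to the roots and the $u'$ free vertices of degree at least three. Thus $v=|R|+u'\le D+2$.

Take $L:=\sqrt{40D\log n}$. Then $N\ge d/2\ge(vL)^6$. The bound $\p\{|\xi|>s\}\le2e^{-ds^2/2}$ gives $\p(\cB^c)\le v^2n^{-20D}$. Regard the threads as edges, merge the roots, and let $I$ be a spanning tree. It has $u'$ threads and omits $k$. By Lemmas~\ref{lem:monotone} and~\ref{lem:schwarz},
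\[
|\kappa_\cB|\le8^{m+1}(m+1)^m\Big(\frac{2(vL)^3}{\sqrt d}\Big)^{u'}\|h\|_1\prod_{i\in I}\big(4\sqrt d\,\rho^{\ell_i}\big)\prod_{i\notin I}\big(12L\lambda\rho^{\ell_i-1}\big).
\]
The powers of $d$ cancel, and the total power of $\rho$ is $|G|-k=u$. By \eqref{eq:threads}, the right side is at most $\|h\|_1\eps^u\Gamma^k$.

It remains to remove the conditioning. Every random variable $X$ satisfies $|\E[X\mid\cB]|\le2\|X\|_2$ and $|\E X-\E[X\mid\cB]|\le2\p(\cB^c)^{1/2}\|X\|_2$. Also $|X_i|\le\sqrt B$. So \eqref{eq:cum} gives
\[
|\kappa(h;G)-\kappa_\cB|\le(2m+2)^{m+1}B^{m/2}\,v\,n^{-10D}\|h\|_2\le n^{-2D}\|h\|_2 .
\]
This is at most $\zeta\|h\|_2\eps^u\Gamma^k$, since $u+k\le D$ and $\eps,\Gamma\ge n^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Combine Propositions~\ref{prop:cert} and~\ref{prop:spherecum}. For (i), take $\eps=n^{-1/2}$, and let $c$ be a sufficiently small multiple of $\delta$. For (ii), take $\eps=n^{-(1+\delta)/2}$ and recall that $\lambda=O(1)$.
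\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:caps}]
Here \eqref{eq:B} holds and $W_{12}=\lambda_0(\chi_0-\tau)$. By Lemma~\ref{lem:monotone}, $\|W\|=\rho=\lambda_0\tau\bar\xi$, where $\bar\xi:=\E[\xi\mid\xi\ge t]$.

We first estimate $\bar\xi$. The density of $\xi$ is $c_d(1-s^2)^{(d-3)/2}$ with $c_d\asymp\sqrt d$. Hence $\tau\bar\xi=c_d(1-t^2)^{(d-1)/2}/(d-1)$. Moreover, $(3d)^{-1/2}\le\bar\xi\le\sqrt{2\log(1/\tau)/d}$, where the upper bound follows from $\E e^{a\xi}\le e^{a^2/(2d)}$ and Jensen's inequality. Therefore $1-t^2=\tau^{(2+o(1))/(d-1)}$. This implies
\[
t^2\sim1-\tau^{2/(d-1)},\qquad \frac{d\,t^2}{1-t^2}\ge(2+o(1))\log(1/\tau)\to\infty .
\]
Given $\xi\ge t$, the variable $1-\xi^2$ has density proportional to $s^{(d-3)/2}(1-s)^{-1/2}$ on $[0,1-t^2]$. The second factor is increasing, so the mean is at least $(1-t^2)\frac{d-1}{d+1}$. Thus $t^2\le\bar\xi^2\le t^2+2(1-t^2)/(d+1)=(1+o(1))t^2$. This proves the formula for $\theta$.

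For the two lower bounds, write $\E[f\chi_0]=\tau\,\E f+\Cov(f,\chi_0)$. By Theorem~\ref{thm:sphere} and $\tau\ge n^{-1}$, this is $O(\tau)\|f\|_2$.

For the upper bound, $\sigma^2=O(\tau)$, so Theorem~\ref{thm:upper} applies. Take $\ell$ odd. Then $\tr W^{2\ell}\le\rho^{\ell-1}\tr W^{\ell+1}$, and \eqref{eq:second} gives
\[
\frac{\E[T_\ell\chi_0]}{\|T_\ell\|_2}=\Omega\Big(\frac{\tr W^{\ell+1}}{\lambda_0\sqrt{\tr W^{2\ell}}}\Big)=\Omega\big(\tau\bar\xi\sqrt\Sigma\big),\qquad \Sigma:=\sum_{j\ge1}N_j(\rho_j/\rho)^{\ell+1}\ge d .
\]
Passing to subsequences, we may assume that $d\to\infty$ or that $d$ is fixed. In the first case, $d\bar\xi^2\asymp\min\{d,\log(1/\tau)\}\to\infty$. In the second case, $t=1-n^{-\Omega(1)}$ and $\bar\xi\to1$. For each fixed $j$ we then have $\rho_j=\lambda_0\tau\,\E[P_j(\xi)\mid\xi\ge t]=\lambda_0\tau(1-n^{-\Omega(1)})$. Since $\ell=O(\log n)$, it follows that $\Sigma\to\infty$. In both cases the ratio is $\omega(\tau)$.
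\end{proof}

\end{document}
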